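# Invasion percolation and the incipient infinite cluster beyond trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addario-Berry, Griffiths and Kang proved that invasion percolation on the Poisson-weighted infinite tree, seen from the $n$-th invaded vertex, converges to the incipient infinite cluster (IIC). They also represented that IIC as a stationary tree on $\mathbb Z$. We prove both statements for $\mathbb Z^2$ and for every Cayley graph satisfying the triangle condition, including $\mathbb Z^d$ for $d\ge 11$. Along the way we construct the IIC from the triangle condition alone. We also determine exactly which one-ended random trees have their representation as a factor of a Poisson process.

## 1. Introduction

Let $G=(V,E)$ be a Cayley graph of an infinite finitely generated group, with identity $o$, edges $\{x,xs\}$ and degree $D$. Give the edges independent uniform weights $U_e\in[0,1]$.

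*Invasion percolation* starts at $v_0=o$. Given $I_t=\{v_0,\dots,v_{t-1}\}$, let $e_t$ be the lightest edge leaving $I_t$, let $v_t$ be its outer endpoint, and put $X_t=U_{e_t}$. Set $X_0=\infty$ and $I_\infty=\bigcup_t I_t$.

An edge is *$q$-open* if $U_e\le q$, and *open* if it is $p_c$-open. Write $\omega$ for the set of open edges, $\leftrightarrow$ for open connection, and $C_q(x)$ for the $q$-cluster of $x$. Put $\tau_q(x,y)=\mathbb P(y\in C_q(x))$. We omit $q$ when $q=p_c$, and write $C_q=C_q(o)$. Let $B_r(x)$ and $\partial B_r(x)$ be the ball and the sphere, with $B_r=B_r(o)$. Throughout we assume

**(A)** $p_c<1$ and $\pi(r):=\mathbb P(o\leftrightarrow\partial B_r)\to0$.

The *triangle condition* is $\nabla(o)<\infty$, where $\nabla(w)=\sum_{y,z}\tau(o,y)\tau(y,z)\tau(z,w)$.

The weights seen from $x$ are $(\theta_xU)_e=U_{xe}$. A *local function* $f$ is a bounded Borel function of the weights inside some $B_r$, $r\ge1$. We call $r$ its range and write $f_x=f\circ\theta_x$.

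### Previous results

For the Poisson-weighted infinite tree, [1] proves the following.

- The invaded tree rooted at $v_n$ converges to the Poisson IIC [1, Theorem 2].
- The Poisson IIC can be drawn on $\mathbb Z$ as a shift-equivariant factor of a Poisson process $\mathcal P$ on $\mathbb R\times[0,\infty)$. This can be done with leftward rays and with rightward rays, so that neither tree is a factor of the other [1, Theorem 1]. The leftward tree is a stationary two-sided invasion.

The method depends on the absence of cycles, and the authors explicitly leave $\mathbb Z^d$ unexplored.

The view from a *spatially* distant invaded vertex is known to converge to the IIC on $\mathbb Z^2$ (Járai [19]) and on regular trees [5]. Recent work on high-dimensional invasion [26] gives connectivity and volume estimates. I know of no earlier limit theorem for the view from $v_n$ on a lattice, even $\mathbb Z^2$.

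The IIC itself was constructed on $\mathbb Z^2$ by Kesten [20] and on slabs in [8]. On high-dimensional lattices it was constructed by the lace expansion [15, 16], and from pointwise two-point estimates [10]. Cabezas, Croydon and Fribergh [9] recently proved a law of large numbers, in probability, for local patterns in large high-dimensional critical clusters.

### New results

**Theorem 1.** *Let $G$ be $\mathbb Z^2$ or a Cayley graph satisfying the triangle condition. There is a probability measure $\nu$ on $[0,1]^E$, the IIC measure, with the following properties.*

*(a) $\mathbb E[f\mid |C|\ge n]\to\nu(f)$ for every local $f$.*

*(b) $\mathbb E f_{v_n}\to\nu(f)$ for every local $f$.*

*(c) Under $\nu$ there is an enumeration $(y_j)_{j\in\mathbb Z}$ of $C$, determined by $U$ and with $y_0=o$, such that $(\theta_{y_j}U)_{j\in\mathbb Z}$ is stationary and ergodic, and*
$$\big(\theta_{v_n}U,\ v_n^{-1}I_\infty,\ (v_n^{-1}v_{n+j})_{j}\big)\ \Longrightarrow\ \big(U,\ C,\ (y_j)_j\big)$$
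*in the product topology. Moreover $C$ has an equivariant one-ended spanning tree whose rays run leftward in this enumeration.*

The triangle condition holds on $\mathbb Z^d$ for $d\ge11$, on sufficiently spread-out lattices for $d>6$ [13], and on nonelementary hyperbolic groups [17]. By the preprint [24] it holds on every nonamenable Cayley graph. In this generality even (a) appears to be new.

On the remaining graphs we describe all limit points. Call $(Y,Z)$ *$R$-admissible* if $Z\supset B_R$ is finite, $Y\subset Z\setminus B_R$, and $\mathbb P(o\leftrightarrow Y\text{ in }Z)>0$. Put
$$\beta(f)=\lim_{R\to\infty}\ \sup_{(Y,Z)\ R\text{-admissible}}\mathbb E[f\mid o\leftrightarrow Y\text{ in }Z].$$
For a probability measure $\nu$ on $[0,1]^E$, let $\nu_x$ be its translate, so that $\nu_x(f_x)=\nu(f)$. Call $\nu$ *incipient* if

- **(I1)** $\nu(f)\le\beta(f)$ for every local $f$;
- **(I2)** for every edge $xy$, the measures $\nu_x$ and $\nu_y$ agree on $\{xy\text{ is open}\}$.

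Let $\mathcal I$ be the set of incipient measures, and let $\alpha(f)=\sup_{\nu\in\mathcal I}\nu(f)$.

**Theorem 2.** *Under (A) alone, $\mathcal I\neq\emptyset$ and $\limsup_n\mathbb Ef_{v_n}\le\alpha(f)$ for every local $f$. Hence every subsequential limit law of $\theta_{v_n}U$ is incipient. If $|\mathcal I|=1$, all conclusions of Theorem 1 hold.*

By the preprint [23], (A) holds whenever $p_c<1$. The preprints [23, 24] serve only to verify hypotheses and are not used in the proofs.

**Theorem 3.** *Let $(H,T,o)$ be a random rooted locally finite graph $H$ with a one-ended spanning tree $T$. The following are equivalent.*

*(i) $(H,T,o)$ is unimodular and ergodic.*

*(ii) There is a factor $(H',T')$ of $\mathcal P$ with vertex set $\mathbb Z$, commuting with integer shifts, such that every ray of $T'$ is decreasing and each $(H',T',n)$ has the law of $(H,T,o)$.*

*In that case $(H',T')$ can be chosen together with an independent second factor whose rays are increasing, and neither is a factor of the other.*

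The case where $H=T$ is the Poisson IIC gives [1, Theorem 1]. By Theorem 1(c), Theorem 3 also applies to every IIC in Theorem 1.

Finally, we extend Járai's spatial theorem to high dimensions.

**Theorem 4.** *On $\mathbb Z^d$ with $d\ge11$, $\mathbb E[f_x\mid x\in I_\infty]\to\nu(f)$ as $|x|\to\infty$, for every local $f$.*

I do not prove $|\mathcal I|=1$ for $\mathbb Z^d$ with $3\le d\le10$. I also do not claim that the order given by Theorem 3 is the invasion order of Theorem 1(c).

## 2. Preliminaries

We use the Harris and BK inequalities, mass transport, and the following facts.

- **(F1)** For $q<p_c$, $|C_q|$ has an exponential tail, and $\chi_q:=\mathbb E|C_q|\ge c/(p_c-q)$ [2, 6].
- **(F2)** For $\varepsilon>0$, the first time $\sigma_\varepsilon$ at which $v_t$ lies in an infinite $(p_c+\varepsilon)$-cluster is a.s. finite [14].
- **(F3)** The triangle condition implies (A) [7, 18], and implies $\nabla(w)\to0$ as $w\to\infty$ [21].

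Let $\mathcal F_t$ be generated by $v_0,\dots,v_{t-1}$ and the weights of the edges touching them. Then $v_t$ is $\mathcal F_t$-measurable, and given $\mathcal F_t$ all other weights are independent and uniform.

When the invasion enters a new $q$-cluster, every edge leaving the previously invaded set has weight above $q$. This gives:

**(O)** The invasion stays in each $q$-cluster it enters until that cluster is exhausted. The set $\{v_a,\dots,v_{b-1}\}$ is a $q$-cluster if and only if $X_a,X_b>q$ and $X_t\le q$ for $a<t<b$.

A *block* is a finite set that is a $q$-cluster for some $q$. It is an *$\varepsilon$-block* if one can take $q\le p_c+\varepsilon$. Blocks play the role of the boxes of [1]. Any two blocks are nested or disjoint, and a block of size $\ell$ containing $o$ equals $I_\ell$.

**Lemma 5.** *Let $(A_L)$ be a translation-covariant family of events indexed by finite sets. Suppose $A_L$ depends only on edges inside the $\rho$-neighbourhood $L^\rho$ of $L$. Then*
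$$\mathbb P(A_L\text{ occurs for some }L\text{ meeting }I_n)\le n|B_\rho|\sum_{L\ni o}\mathbb P(A_L).$$

*Proof.* The event that $I_n$ meets $L^\rho$ does not depend on edges inside $L^\rho$. So the left side is at most $\mathbb E\sum_{x\in I_n}\sum_{L:\,x\in L^\rho}\mathbb P(A_L)$. ∎

**Lemma 6.** *For $0\le t<\ell$, let $g_t$ be a bounded function of the weights, chosen $\mathcal F_t$-measurably. Suppose that, with these choices frozen, changing one weight changes each partial sum $g_0+\dots+g_t$ by at most $b$. Suppose also that $\sum_t g_t$ can be determined by revealing $\mathcal F_{\ell-1}$ and then further weights adaptively, at most $N$ weights in all. Then*
$$\mathbb P\Big(\Big|\sum_t\big(g_t-\mathbb E[g_t\mid\mathcal F_t]\big)\Big|\ge u\Big)\le2e^{-u^2/(2b^2N)}.$$

*Proof.* Reveal the weights one at a time, following the invasion first, and let $(\mathcal H_i)$ be the resulting filtration. Let $M_i$ be the sum of $\mathbb E[g_t\mid\mathcal H_i]-\mathbb E[g_t\mid\mathcal F_t]$ over those $t$ for which $\mathcal F_t$ has been revealed by step $i$. Each term enters with value zero. So $M$ is a martingale with increments at most $b$, and Azuma's inequality applies. ∎

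## 3. Structure of incipient measures

For local $f$ we have $\beta(\pm(f-\mathbb E[f\mid\omega]))=0$. Hence under an incipient measure the weights, given $\omega$, are independent and uniform on $[0,p_c]$ or $(p_c,1]$. We may therefore view $\mathcal I$ as a set of measures on $\{0,1\}^E$. It is compact and convex, and $\nu\mapsto\nu(f)$ is continuous on it for every local $f$.

Let $\mathcal D_{k,r}$ be the event that two edge-disjoint open paths join $B_k$ to $\partial B_r$. When $C$ is infinite, call an open edge *pivotal* if closing it makes $C$ finite. The resulting finite cluster is its *bush*. Bushes are nested.

**Lemma 7.** *Let $\nu\in\mathcal I$.*

*(i) $\nu$-a.s., $C$ is infinite and for each $k$ some $\mathcal D_{k,r}$ fails. Consequently $C$ is the only infinite cluster, the bushes exhaust $C$, and all $q$-clusters with $q<p_c$ are finite.*

*(ii) There is a translation-invariant $\sigma$-finite measure $\mu$, carried by $\bigcup_x\{x\leftrightarrow\infty\}$, which equals $\nu_x$ on $\{x\leftrightarrow\infty\}$. It is invariant under resampling finitely many weights uniformly.*

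*(iii) $\nu\big(\sum_{x\sim o}|C(x)|\mathbf 1\{|C(x)|<\infty\}\big)=\infty$.*

*Proof.* (i) By (I1), $\nu(o\leftrightarrow\partial B_r)=1$ for all $r$.

Let $(Y,Z)$ be $R$-admissible with $R\ge r$. Suppose $\mathcal D_{k,r}$ occurs and $o\leftrightarrow Y$ in $Z$. Follow an open path from $Y$ to $o$ until it first meets $B_k$ or one of the two arms, and in the latter case continue along that arm. This shows that $\{B_k\leftrightarrow Y\text{ in }Z\}$ and $\{B_k\leftrightarrow\partial B_r\}$ occur disjointly. By BK, and by opening all edges of $B_k$,
$$\nu(\mathcal D_{k,r})\le\beta(\mathbf 1_{\mathcal D_{k,r}})\le p_c^{-D|B_k|}\,\mathbb P(B_k\leftrightarrow\partial B_r)\longrightarrow0\qquad(r\to\infty).$$
By Menger's theorem, each $B_k$ is therefore cut off from infinity by closing one edge outside $B_k$. This gives uniqueness and exhaustion. Given $\omega$, the infinitely many pivotal edges have independent uniform weights in $[0,p_c]$. So $q$-clusters are finite for $q<p_c$.

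(ii) By (I2) applied along paths, $\nu_x=\nu_y$ on $\{x\leftrightarrow y\}$. With (i), this shows that $\mu$ is well defined and translation invariant.

Fix an edge $e$ inside $B_k$ and a cylinder event $A$ of $\omega$ not depending on $e$. Put
$$h=(\mathbf 1\{e\in\omega\}-p_c)\,\mathbf 1_A\,\mathbf 1\{o\leftrightarrow\partial B_r\text{ without }e\}\,\mathbf 1_{\mathcal D_{k,r}^c}.$$
Where $h\ne0$, we have $o\leftrightarrow Y$ in $Z$ if and only if $B_k\leftrightarrow Y$ in $Z$. The latter event, like $\mathcal D_{k,r}$, does not depend on $e$. So $\beta(\pm h)=0$, and $\nu(h)=0$.

Let $r\to\infty$. Then $\mu$ restricted to $\{o\leftrightarrow\infty\text{ without }e\}$ is invariant under resampling $U_e$. By translation invariance the same holds with any $x$ in place of $o$. These events do not depend on $e$ and they cover $\mu$-almost everything, which proves (ii).

(iii) There are infinitely many pivotal edges. Closing one and using (ii) gives
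$$\sum_{(x,y):\,x\sim y}\mu\big(o\in C(x),\ |C(x)|<\infty,\ y\leftrightarrow\infty\big)=\tfrac{1-p_c}{p_c}\,\nu(\#\text{ pivotal edges})=\infty.$$
Now translate $y$ to $o$. ∎

## 4. An exponential pattern theorem

**Proposition 8.** *The set $\mathcal I$ is nonempty. For each local $f$ and $\delta>0$ there are $\varepsilon,c>0$ such that*
$$\mathbb P\Big(I_\ell\text{ is an $\varepsilon$-block and }\ \tfrac1\ell\sum_{x\in I_\ell}f_x>\alpha(f)+\delta\Big)=O(e^{-c\ell}).$$

*Proof.* **Step 1: the bound with $\beta$ in place of $\alpha$.** After shifting and scaling $f$, it suffices to assume $|f|\le1$ and $\beta(f)<0$, and to bound the sum by $\delta\ell$.

Choose $R$, at least the range of $f$, such that $\mathbb E[f;\,o\leftrightarrow Y\text{ in }Z]\le0$ for all $R$-admissible pairs. Then choose $R'>R+1$, and then $\varepsilon$, so that
$$|B_{R+1}|\,\pi(R')\le\delta/5,\qquad 2\varepsilon D|B_{R'+1}|^2\le\delta/5.$$
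By (F1) we may assume that $I_\ell$ is a $q$-cluster with $|q-p_c|\le\varepsilon$.

For $x\notin B_{R+1}$, let $t(x)$ be the first $t$ with $v_t\in B_{R+1}(x)$. Put $Z_x=B_{R'}(x)\setminus I_{t(x)}$. Let $Y_x$ be the set of vertices of $Z_x$ joined to $I_{t(x)}$ by an open edge. Then $B_R(x)\subset Z_x\setminus Y_x$. Define
$$\xi_x=\mathbf 1\{x\leftrightarrow Y_x\text{ in }Z_x\},\qquad \zeta_x=\mathbf 1\{x\leftrightarrow\partial B_{R'}(x)\text{ in }Z_x\}.$$
Let $\eta_x$ indicate that some edge inside $B_{R'+1}(x)$ has weight within $\varepsilon$ of $p_c$.

Suppose $t(x)<\ell$ and $\zeta_x=\eta_x=0$. Then $\xi_x=\mathbf 1\{x\in I_\ell\}$, because $x\in I_\ell$ exactly when a $q$-open path joins $x$ to $I_{t(x)}$. Hence
$$\sum_{x\in I_\ell}f_x\le|B_{R+1}|+\sum_{x:\,t(x)<\ell}(f_x\xi_x+\zeta_x)+\sum_{x:\,t(x)<\ell}\eta_x. \tag{1}$$

The edges inside $Z_x$ are unrevealed in $\mathcal F_{t(x)}$, so
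$$\mathbb E[f_x\xi_x+\zeta_x\mid\mathcal F_{t(x)}]\le\pi(R'). \tag{2}$$
The first sum on the right of (1) has at most $\ell|B_{R+1}|$ terms. Group them by $t(x)$ and apply Lemma 6 with $b=O(1)$ and $N=O(\ell)$. This sum exceeds $2\delta\ell/5$ with exponentially small probability.

Extend the last sum in (1) to all $x$ within distance $R'+1$ of $I_\ell$, and group the terms by the time of the first visit to $B_{R'+1}(x)$. Each conditional mean is at most $2\varepsilon D|B_{R'+1}|$. So Lemma 6 gives the same bound for this sum, which completes Step 1.

**Step 2: compactness.** Applying Step 1 to $f-\mathbb E[f\mid\omega]$, we may assume that $f$ is a function of $\omega$. Among probability measures on $\{0,1\}^E$, the set $\mathcal I$ is cut out by the following closed constraints, where $g$ and $h$ are local functions of $\omega$:

- $\nu(g)\le\beta(g)$;
- $\nu(h-h_{s^{-1}})=0$, where $s$ is a generator and $h$ vanishes unless $\{o,s\}$ is open.

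By compactness there are finitely many constraints and a $\delta'>0$ such that any measure satisfying these up to error $\delta'$ gives $f$ mean at most $\alpha(f)+\delta$. We check them for the empirical measure $\ell^{-1}\sum_{x\in I_\ell}\delta_{\theta_x\omega}$.

Step 1 handles constraints of the first kind. For the second kind, $|\sum_{x\in I_\ell}(h_x-h_{xs^{-1}})|$ is at most a constant times the number of open edges leaving $I_\ell$. Fix a small $\varepsilon'>0$. By (F1) we may assume that all these edges have weight in $[p_c-\varepsilon',p_c]$. The number of edges at $o$ with such a weight is a local function with $\beta\le D\varepsilon'/p_c$. Step 1 applied to this function gives the required bound.

If $\mathcal I$ were empty, finitely many approximate constraints would already be inconsistent. The same argument would then give $|C|$ an exponential tail, contradicting the lower bound on $\chi_q$ in (F1). ∎

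## 5. Uniqueness of the incipient measure

On $\mathbb Z^2$, $\mathbb P(\,\cdot\mid o\leftrightarrow Y_R\text{ in }Z_R)$ converges to Kesten's measure for every sequence of $R$-admissible pairs [8, Theorem 1.1 and the remark ending §2]. So (I1), applied to $\pm f$, forces $|\mathcal I|=1$. In the same way [10, Theorem 1.1] identifies our measure with the usual IIC on $\mathbb Z^d$, $d\ge11$.

Such convergence fails on nonamenable graphs such as trees, where the limit remembers the direction of $Y_R$. The next proof avoids it. The diagram and the surgery are modelled on Aizenman and Newman [2].

**Proposition 9.** *Under the triangle condition, $|\mathcal I|=1$.*

*Proof.* Fix a local $f$ of range $r$, and let $p\uparrow p_c$ along a fixed sequence. Put
$$\bar f_p=|C_p|^{-1}\sum_{x\in C_p}f_x,\qquad \hat{\mathbb P}_p(A)=\mathbb E[|C_p|;A]/\chi_p.$$
Take $\nu\in\mathcal I$ and its measure $\mu$. By mass transport, $\bar f_p$ is the $\nu$-conditional expectation of $f$ given the events invariant under moving the root within $C_p$. These $\sigma$-fields decrease. So $\bar f_p$ converges $\nu$-a.s. to a limit $\bar f$, and $\nu(\bar f)=\nu(f)$.

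Let $\lambda$ be in the support of the law of $\bar f$. We show that
$$\bar f_p\to\lambda\quad\text{in }\hat{\mathbb P}_p\text{-probability}. \tag{3}$$
Since $\hat{\mathbb P}_p$ involves neither $\lambda$ nor $\nu$, it follows that $\bar f$ is constant and that $\nu(f)$ does not depend on $\nu$.

**Conditioning.** The limit $\bar f$ is the same from every root in the infinite cluster. It is therefore a translation-invariant function, defined $\mu$-a.e.

It is also unchanged by resampling a finite edge set $\Lambda$. Indeed, by Lemma 7(i), $\omega\setminus\Lambda$ has just one infinite cluster. For $x$ in it and $p$ near $p_c$, resampling changes $C_p(x)$ only within the finite clusters of $\omega\setminus\Lambda$ that touch $\Lambda$, while $|C_p(x)|\to\infty$.

Fix $\delta>0$. Let $\mu'$ be $\mu$ restricted to $\{|\bar f-\lambda|<\delta\}$, normalised so that $\mu'(o\leftrightarrow\infty)=1$. Then $\mu'$ is invariant under translation and under resampling. Moreover
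$$\kappa_p:=\mu'\big(o\leftrightarrow\infty,\ |\bar f_p-\lambda|>2\delta\big)\to0.$$
Resampling a large finite set and applying BK there gives
$$\mu'(A\circ\{z\leftrightarrow\infty\})\le\mathbb P(A) \tag{4}$$
for every event $A$ witnessed by finitely many open or $p$-open edges.

Fix $N$ and a geodesic $o=\gamma_0,\dots,\gamma_m=w$. Choose $N'$ so large that an average of $f_x$ over at least $N'$ vertices changes by less than $\delta$ when at most $mN$ vertices are added and at most $m$ weights are changed. Put
$$\mathcal B=\{|C_p|\ge N',\ |\bar f_p-\lambda|>3\delta\}.$$
For $u\in V$, let $F_u$ be the event that

1. $\mathcal B$ occurs, $u\in C_p$, $C$ is finite, and $uw\leftrightarrow\infty$;
2. each $u\gamma_i$ lying neither in $C_p$ nor in the infinite cluster has a $p$-cluster of size at most $N$.

**Lower bound.** Write $Q^+$ for the $r$-neighbourhood of $Q$. The event $\mathcal B\cap\{u\in C_p,\ C=Q\}$ depends only on edges inside $Q^+$. By (4) and Harris's inequality,
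$$\mu'(uw\leftrightarrow\infty\text{ avoiding }Q^+)\ge1-\sum_{z\in Q^+}\tau(z,uw)\ge1-c_r\sum_{z\in Q}\tau(z,uw),$$
where $c_r=|B_r|p_c^{-r}$. By resampling invariance, condition 1 therefore has $\mu'$-measure at least
$$\mathbb P(\mathcal B,\,u\in C_p)-c_r\sum_z\mathbb P(u\in C_p,\,z\in C)\,\tau(z,uw).$$
By BK, $\mathbb P(u\in C_p,z\in C)\le\sum_y\tau_p(o,y)\tau(y,u)\tau(y,z)$. By (4), the event that condition 1 holds and condition 2 fails has measure at most $m\,\tau_p(o,u)\,\mathbb P(|C|>N)$. Summing over $u$ and using translation invariance,
$$\sum_u\mu'(F_u)\ge\chi_p\big[\hat{\mathbb P}_p(\mathcal B)-c_r\nabla(w)-m\,\mathbb P(|C|>N)\big]. \tag{5}$$

**Upper bound.** Split $F_u$ according to the first $i\in\{1,\dots,m\}$ with $u\gamma_i\leftrightarrow\infty$. Resample the first $i$ edges of $u\gamma$. With probability $p^{i-1}(p_c-p)$, the first $i-1$ become $p$-open and the last gets a weight in $(p,p_c]$.

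In the new configuration $o\leftrightarrow\infty$ and $|\bar f_p-\lambda|>2\delta$. Also $(u\gamma_{i-1},u\gamma_i)$ is a pivotal edge leaving $C_p$. At most one pivotal edge leaves $C_p$, so for fixed $i$ the resulting events are disjoint in $u$. Thus
$$p^m(p_c-p)\sum_u\mu'(F_u)\le m\,\kappa_p. \tag{6}$$

By (F1), $(p_c-p)\chi_p\ge c$. Also $\hat{\mathbb P}_p(|C_p|<N')\le N'/\chi_p\to0$. So (5) and (6) give
$$\limsup_p\hat{\mathbb P}_p(|\bar f_p-\lambda|>3\delta)\le c_r\nabla(w)+m\,\mathbb P(|C|>N).$$
Let $N\to\infty$ and then $w\to\infty$. By (F3) this proves (3). ∎

## 6. The view from the $n$-th vertex

This section uses only (A). Put
$$k=\lfloor n^{1/4}\rfloor,\qquad J=\lfloor n^{1/8}\rfloor,\qquad K=\lceil\log^2n\rceil,\qquad W=\{n,\dots,n+k-1\}.$$
We first replace the time $n$ by an average over $W$, and then cut $W$ into blocks.

### 6.1 Smoothing in time

The idea of switching many local patterns goes back to Kesten's ratio limit theorem; see [22].

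**Lemma 10.** *For local $f$, $\max_{t\in W}|\mathbb Ef_{v_t}-\mathbb Ef_{v_n}|\to0$.*

*Proof.* Fix $0<p_1<p_c<p_2<p_3<1$ and put $A=[0,p_1]\cup(p_2,p_3]$. A *switch* is an edge with weight in $A$, exactly one of whose endpoints has degree one in the $p_3$-open graph. That endpoint is its *tip*, and the other is its *base*. A switch is *on* if its weight is at most $p_1$.

Changing the weights of some switches within $A$ does not change the order in which the vertices other than their tips are invaded. Indeed, by (O) the passages between $p_3$-clusters are unaffected, and within a $p_3$-cluster the tips are leaves.

Let $w_0,w_1,\dots$ be the invaded vertices that are not tips, in order. Let $j_0$ be the first index for which $C_{p_2}(w_j)$ is infinite. Put $m=\lfloor n/(4D+4)\rfloor$, and let $\Sigma$ be the set of switches with base in $\{w_j:j_0<j\le m\}$. These objects are determined by the set of switches and the weights of the other edges.

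Let $\mathcal G$ be generated by the set of switches and all weights outside $\Sigma$. Given $\mathcal G$, the weights in $\Sigma$ are independent and uniform on $A$.

For small $c>0$, the $\mathcal G$-measurable event
$$\mathcal E=\{|\Sigma|\ge cn,\ w_{2m}\notin C_{p_1}(w_m)\}$$
has probability tending to one. For the second condition, note that $w_{2m}$ is invaded by time $(D+1)(2m+1)<n$, and use Lemma 5 with (F1).

For the first condition, take $x\ne o$ and let $t$ be the first time with $v_t\sim x$. Given $\mathcal F_t$, with a fixed probability $c_0>0$ the edge $v_tx$ has weight in $A$ and all other edges at $x$ have weight above $p_3$. At least $m$ vertices $x$ have $t<m$. By Lemma 6, with high probability at least $c_0m/2$ of them succeed. Each success gives an edge of $\Sigma$, provided $v_t$ is invaded after $w_{j_0}$. By (F2), the number of exceptions is bounded by an a.s. finite variable not depending on $n$.

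Now work on $\mathcal E$. By (O), the tip of every on switch of $\Sigma$ is invaded before $w_{2m}$. The tip of an off switch of $\Sigma$ is never invaded. It cannot be invaded after $w_{j_0}$, by (O). If it were invaded before $w_{j_0}$, its base would be invaded next, contradicting $j>j_0$.

Let $(u_j)$ be the invasion order with the tips of $\Sigma$ omitted. It is $\mathcal G$-measurable. Let $S$ be the number of on switches in $\Sigma$. We have shown that $v_t=u_{t-S}$ for $t\ge n$.

Given $\mathcal G$, $S$ is binomial with parameters $|\Sigma|$ and a fixed $\rho\in(0,1)$. Given also $S=s$, the on switches form a uniform $s$-subset of $\Sigma$. Since $f_{u_j}$ involves boundedly many edges,
$$\mathbb E[f_{u_j}\mid\mathcal G,S=s]=h(j)+O\big(\big|s/|\Sigma|-\rho\big|+1/n\big),\qquad h(j):=\mathbb E[f_{u_j}\mid\mathcal G].$$
So on $\mathcal E$, for $t\ge n$,
$$\mathbb E[f_{v_t}\mid\mathcal G]=\sum_s\mathbb P(S=s\mid\mathcal G)\,h(t-s)+O(n^{-1/2}).$$
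Shifting this binomial law by at most $k$ changes it by $O(k/\sqrt n)=o(1)$ in total variation. ∎

### 6.2 The window average

A given window might be spent reopening old boundary edges and invading small, atypical blocks behind them. The main task is to rule this out.

**Proposition 11.** *If $f$ is local, $|f|\le1$ and $\alpha(f)<0$, then $\mathbb E\sum_{t\in W}f_{v_t}\le o(k)$.*

*Proof.* Let $r$ be the range of $f$, and again write $Q^+$ for the $r$-neighbourhood of $Q$. Take $\varepsilon_0$ from Proposition 8 with $\delta=-\alpha(f)$. Define
$$\phi(Q)=\max\Big(0,\sum_{x\in Q}f_x\Big)\mathbf 1\{Q\text{ is an $\varepsilon_0$-block}\},\qquad \phi'(Q)=\phi(Q)\mathbf 1\{|Q|\le K\},$$
and
$$\Psi(L)=\sum_{Q:\,Q^+\cap L\ne\emptyset}|Q|\,\phi'(Q).$$

**Step 1: a bound on $\Psi$.** Write $\Psi(I_\ell)=\sum_{t<\ell}g_t$, where $g_t$ collects the sets $Q$ for which $v_t$ is the first invaded vertex of $Q^+$. By Proposition 8,
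$$\mathbb E[g_t\mid\mathcal F_t]\le|B_r|\sum_{Q\ni o}|Q|\,\mathbb E\phi(Q)=O(1).$$
In any configuration, each vertex lies in at most $K$ blocks of size at most $K$. These blocks are found by running $K$ invasion steps from that vertex. So Lemma 6 applies with $b=O(K^3)$ and $N=O(\ell K)$. There is therefore a constant $\kappa$, independent of $n$, with
$$\mathbb P(\Psi(I_\ell)>\kappa\ell)\le2e^{-c\ell/K^7}. \tag{7}$$

**Step 2: a good event.** Fix $M\ge1$. The local functions
$$g^{(j)}=\sum_{x\sim o}|C_{p_c-1/j}(x)|\,\mathbf 1\{|C_{p_c+1/j}(x)|\le j\}$$
increase to the function in Lemma 7(iii), a.s. under every $\nu\in\mathcal I$. By compactness we can fix $j$ with $\nu(g^{(j)})\ge3M$ for all $\nu\in\mathcal I$. Choose $\varepsilon\le\min(\varepsilon_0,1/j)$ from Proposition 8 applied to $-g^{(j)}$ with $\delta=M$.

Let $\mathcal H$ be the event that every $\varepsilon$-block $L$ meeting $I_{2n}$ satisfies the following.

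- If $|L|>K$, then $\phi(L)=0$.
- If $|L|\ge J$, then $L$ is not a $q$-cluster for any $q\le p_c-1/j$, and
$$\sum_{y\in L}g^{(j)}_y\ge2M|L|,\qquad\Psi(L)\le\kappa|L|.$$

Then $\mathbb P(\mathcal H^c)=o(1/n)$, by Lemma 5 combined with Proposition 8, (F1) and (7). The condition on $\Psi$ needs $\rho=K+2r$, and the factor $|B_\rho|=e^{O(K)}$ is absorbed by $e^{-cJ/K^7}$. The other conditions need only bounded $\rho$.

Put $\mathcal A_a=\{X_t\le p_c+\varepsilon\text{ for }K\le t\le a\}$. By (F2), $\mathbb P(\mathcal A_{2n})\to1$.

**Step 3: returns are rare.** For $a\ge1$, let $\ell_a=\max\{t<a:X_t>X_a\}$ and $L_a=\{v_{\ell_a},\dots,v_{a-1}\}$. By (O), $L_a$ is a $q$-cluster for $q$ just below $X_a$. Call $a$ a *return* if $|L_a|\ge J$.

Let $\partial_a$ be the set of edges from $L_a$ to $V\setminus I_a$. It contains $e_a$, since every edge leaving $I_{\ell_a}$ is heavier than $X_a$. For $e\in\partial_a$, let $Q_a(e)$ be the component of the outer endpoint of $e$ in the graph of edges of weight less than $X_a$. Put $Q_a=Q_a(e_a)$. When $Q_a$ is finite, it equals $\{v_a,\dots,v_{b-1}\}$, where $b$ is the first time after $a$ with $X_b>X_a$.

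Fix $v_0,\dots,v_{a-1}$ and $\ell_a$, and hence $\partial_a$. The edges of $\partial_a$ are candidates only at steps after $\ell_a$, and they are heavier than $X_t$ for $\ell_a<t<a$. So exchanging the weights of two of them preserves this history, the values $X_1,\dots,X_a$, and all the sets $Q_a(e)$. It also preserves $\mathbb P$. Put $\psi(Q)=|Q|\mathbf 1\{|Q|\le j\}$. Averaging over these exchanges gives
$$\mathbb E[\psi(Q_a);\,a\text{ a return}]=\mathbb E\Big[\frac1{|\partial_a|}\sum_{e\in\partial_a}\psi(Q_a(e));\ a\text{ a return}\Big]. \tag{8}$$
On $\mathcal A_a$, each finite $Q_a(e)$ is an $\varepsilon_0$-block, and an exchange alters $\phi'(Q_a(e))$ by at most $4|B_r|$. Hence also
$$\mathbb E[\phi'(Q_a);\,a\text{ a return},\mathcal A_a]\le\mathbb E\Big[4|B_r|+\frac1{|\partial_a|}\sum_{e\in\partial_a}\phi'(Q_a(e));\ a\text{ a return},\mathcal A_a\Big]. \tag{9}$$

Suppose $a\in W$ is a return and $\mathcal H\cap\mathcal A_a$ holds. Then $p_c-1/j<X_a\le p_c+1/j$. The vertices $v_K,\dots,v_{a-1}$ lie in one $(p_c+1/j)$-cluster of size greater than $j$. So all but at most $DK$ of the edges contributing to $\sum_{y\in L_a}g^{(j)}_y$ belong to $\partial_a$. For large $n$ we obtain
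$$\sum_{e\in\partial_a}\psi(Q_a(e))\ge2M|L_a|-jDK\ge M|L_a|. \tag{10}$$
Since $|\partial_a|\le D|L_a|$, the average in (8) is then at least $M/D$.

On the other hand, the sets $Q_a$ of size at most $j$ belonging to distinct returns are disjoint. Indeed, if $a'>a$ and $v_{a'}\in Q_a$, then $\ell_{a'}\ge a$, so $|L_{a'}|<j<J$. Thus the sum of $\psi(Q_a)$ over returns $a\in W$ is at most $k+j$. Summing (8) gives
$$\limsup_n\frac1k\sum_{a\in W}\mathbb P(a\text{ a return})\le D/M.$$
The definition of a return does not involve $M$, so
$$\sum_{a\in W}\mathbb P(a\text{ a return})=o(k). \tag{11}$$

From now on take $M=1$. In the situation of (10) we have $|\partial_a|\ge|L_a|/j$. A given set $Q$ equals $Q_a(e)$ for at most $D|Q|$ edges $e$. So the average in (9) is at most $D\Psi(L_a)/|\partial_a|\le D\kappa j$. Off $\mathcal H$ it is at most $K$. By (9) and (11),
$$\sum_{a\in W}\mathbb E[\phi'(Q_a);\,a\text{ a return},\mathcal A_a]=o(k). \tag{12}$$

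**Step 4: cutting the window.** Work on $\mathcal H\cap\mathcal A_{2n}$; its complement contributes $o(k)$. The maximal blocks of size at most $2J$ partition $V$, and by (O) they cut time into intervals. Apart from at most $4J$ times, $W$ is a union of such intervals $[a,b)$.

The block $Q=\{v_a,\dots,v_{b-1}\}$ of such an interval is an $\varepsilon$-block. It contributes at most $\phi(Q)$, which vanishes if $|Q|>K$. Suppose $|Q|\le K$.

If $X_a<X_b$, then $Q=Q_a$ and $L_a\cup Q$ is a block. By maximality of $Q$, the time $a$ is a return. By (12), these blocks contribute $o(k)$ in expectation.

If $X_b<X_a$, then $Q=L_b$. By maximality and (O), $X_t<X_b$ for all $b<t\le b+J$. The weight $X_b$ is first revealed when a vertex of $Q$ is invaded. Consider the blocks of this type with $a\in[s,s+J-K)$, for a fixed $s$. Their weights $X_b$ form a decreasing subsequence of the first $DJ$ weights revealed after $\mathcal F_s$, which are independent and uniform. A decreasing subsequence of length $i$ exists with probability at most $\binom{DJ}{i}/i!$, so the longest has expected length $O(\sqrt J)$. These blocks therefore contribute $O(kK/\sqrt J)=o(k)$ in expectation. ∎

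## 7. Proofs of Theorems 1, 2 and 4

**Theorem 2 and Theorem 1(b).** Apply Lemma 10 and Proposition 11 to a positive multiple of $f-\alpha(f)-\delta$, and let $\delta\downarrow0$. This gives $\limsup\mathbb Ef_{v_n}\le\alpha(f)$. Since $\mathcal I$ is compact and convex, Hahn–Banach shows that every subsequential limit lies in $\mathcal I$.

From now on assume $\mathcal I=\{\nu\}$. By Section 5, this covers Theorem 1. The bound for $\pm f$ gives (b).

**Theorem 1(a).** By mass transport,
$$\mathbb E[f;|C|=\ell]=\mathbb E\Big[\ell^{-1}\sum_{x\in C}f_x;\ |C|=\ell\Big].$$
By Proposition 8 for $\pm f$, it suffices to show $\mathbb P(|C|\ge n)=e^{-o(n)}$. Explore the cluster, testing only edges that lead to new vertices, until $n$ vertices are found. A successful exploration sees exactly $n-1$ open edges. So $\mathbb P(|C|\ge n)\ge(p_c/q)^n\,\mathbb P(|C_q|=\infty)$ for every $q>p_c$, as required.

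**Theorem 1(c).** *The order.* Under $\nu$, order each bush by running the invasion inside it, starting from the endpoint of its pivotal edge. These orders are consistent, because only one open edge enters a smaller bush. They define a total order on $C$, which does not depend on the root.

By (O), each $q$-cluster in $C$ with $q<p_c$ is a finite interval of this order. Any two vertices of $C$ lie in a common such cluster. Mass transport excludes a first or last element. So the order has type $\mathbb Z$, and this defines $(y_j)$.

The edges used by these invasions form a spanning tree of $C$ in which each parent precedes its children. The descendants of a vertex lie in any bush containing it, so the tree is one-ended.

*Stationarity and ergodicity.* The successor map is an equivariant bijection of $C$. By mass transport, $U\mapsto\theta_{y_1}U$ preserves $\nu$.

If $Q\ni o$ and an event $A_Q$ depends only on edges inside $Q^+$, Lemma 7(ii) gives
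$$\nu(A_Q)\le\mathbb P(A_Q)\,\mu(Q^+\leftrightarrow\infty)\le|Q^+|\,\mathbb P(A_Q).$$
So Proposition 8 and Borel–Cantelli give $\bar f_p\to\nu(f)$ a.s. as $p\uparrow p_c$. Each $\bar f_p$ is a conditional expectation of $f$ given a $\sigma$-field containing the invariant events. Hence the invariant $\sigma$-field is trivial.

*Convergence.* Fix $m$. Let $\mathcal L$ be the local event that some set $Q$ with $o\in Q\subset B_R$ has these properties:

- $Q$ is connected by open edges;
- exactly one edge leaving $Q$ has weight at most $p_c+\varepsilon$;
- $C_{p_c-\varepsilon}\subset Q$, and in the invasion of $Q$ started from that edge, $o$ has $m$ immediate predecessors and $m$ immediate successors, all in $C_{p_c-\varepsilon}$.

For large $R$ and small $\varepsilon$, $\nu(\mathcal L)$ is close to one. On $\mathcal L$, the vertices $(y_j)_{|j|\le m}$ can be read off from $Q$ by a local rule.

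Since $v_n\to\infty$, with high probability $B_R(v_n)$ contains no vertex invaded up to time $\sigma_\varepsilon$. If also $\theta_{v_n}U\in\mathcal L$, the invasion can enter $v_nQ$ only through its distinguished edge. By (O), the same local rule then gives $(v_n^{-1}v_{n+j})_{|j|\le m}$.

Membership in $I_\infty$ is similar. Under $\nu$, a fixed vertex $x$ either is joined to $o$ by an open path, or has a finite $(p_c+\varepsilon)$-cluster for some $\varepsilon>0$. Both alternatives are increasing unions of local events. Seen from $v_n$, the first implies $v_nx\in I_\infty$, because $I_\infty$ is a union of open clusters. The second implies $v_nx\notin I_\infty$ with high probability, by (F2). The joint convergence now follows from (b). ∎

**Theorem 4.** By [10, Theorem 1.1], $\beta(f)=\nu(f)$. It suffices to show $\limsup\mathbb E[f_x\mid x\in I_\infty]\le0$ when $|f|\le1$ and $\beta(f)<0$.

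Use the notation of Step 1 of Proposition 8. If $\sigma_\varepsilon<t(x)<\infty$ and $\zeta_x=\eta_x=0$, then as before $\xi_x=\mathbf 1\{x\in I_\infty\}$. By asking a geodesic to be open at the first visit to a ball, we get
$$\mathbb P(I_\infty\cap B_\rho(x)\ne\emptyset)\le p_c^{-\rho}\,\mathbb P(x\in I_\infty).$$
Together with (2), this gives
$$\mathbb E[f_x\mid x\in I_\infty]\le p_c^{-R-1}\pi(R')+2\varepsilon D|B_{R'+1}|\,p_c^{-R'-1}+\frac{\mathbb P(t(x)\le\sigma_\varepsilon)}{\mathbb P(x\in I_\infty)}.$$

The last numerator is $O(e^{-c|x|})$, by the slab argument of [11]. Thick slabs percolate at $p_c+\varepsilon$ [12]. The invasion crosses order $|x|$ disjoint slabs before time $t(x)$. Given all earlier slabs, its entry vertex in each new slab lies in an infinite $(p_c+\varepsilon)$-cluster of that slab with probability bounded below.

The denominator is at least $\tau(o,x)\ge c|x|^{2-d}$ [13]. Let $|x|\to\infty$, then $\varepsilon\to0$, and then $R'\to\infty$. ∎

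## 8. Proof of Theorem 3

If (ii) holds, stationarity on $\mathbb Z$ gives the mass transport principle, and ergodicity of the shift of $\mathcal P$ gives ergodicity. So (i) holds.

Assume (i). We use Dye's theorem [25]: any two ergodic hyperfinite measure-preserving equivalence relations on nonatomic standard probability spaces are isomorphic. Related invariant embeddings of amenable unimodular graphs appear in [4].

**An arbitrary labelling by $\mathbb Z$.** Give the vertices of $H$ independent uniform marks. Re-rooting is then a measure-preserving equivalence relation whose classes are the vertex sets [3, Example 9.9].

This relation is hyperfinite. Delete the parent edge in $T$ of each vertex with more than $m$ descendants. The remaining components are finite, and they increase to the whole tree as $m\to\infty$.

It is also ergodic. Let $F$ be an invariant indicator, and let $x$ be uniform in the component of $o$ just defined. The marked graph rooted at $x$ has the original law, and $d(o,x)\to\infty$ in probability as $m\to\infty$. The conditional expectation of $F$ given the unmarked graph is invariant, hence constant. Approximate $F$ by functions that use only the marks in a fixed ball, and use the independence of distant marks. This gives $\mathbb EF=\mathbb E[F(o)F(x)]\to(\mathbb EF)^2$.

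By Dye's theorem, re-rooting is isomorphic to the orbit relation of the integer shifts of $\mathcal P$. Matching the shift by $j$ with the corresponding root labels the vertices by $\mathbb Z$. This gives a factor with all the properties in (ii), except monotonicity of the rays.

**Making the rays decrease.** Let $h(j)<\infty$ be the height of the subtree of descendants of $j$. We define an equivariant permutation $\varrho$ of $\mathbb Z$ that preserves $h$, by induction on $h$.

On $\{h=0\}$, let $\varrho$ be the identity. For $j$ at the next height, put
$$d(j)=1+\max\big(0,\ \max_{i\text{ child of }j}(j-\varrho(i))\big).$$
Let $\varrho(j)$ be the point $d(j)$ places to the left of $j$ in the set $\{i:h(i)=h(j),\ d(i)=d(j)\}$. For each pair of values of $h$ and $d$, this level set is stationary, so it is a.s. empty or unbounded in both directions. Hence $\varrho$ permutes it. Also $\varrho(j)\le j-d(j)<\varrho(i)$ for every child $i$ of $j$.

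Relabel each vertex $j$ as $\varrho(j)$. Every parent now lies to the left of its children. The rooted law is unchanged, because
$$\sum_j\mathbb P\big(\varrho(j)=0,\ (H,T,j)\in A\big)=\sum_j\mathbb P\big(\varrho(0)=-j,\ (H,T,0)\in A\big)=\mathbb P\big((H,T,0)\in A\big).$$
This proves (ii).

Finally, run this construction on $\mathcal P\cap(\mathbb R\times[0,1))$, and its mirror image on $\mathcal P\cap(\mathbb R\times[1,2))$. The two factors are independent. Neither is deterministic, since a deterministic shift-invariant tree on $\mathbb Z$ is regular and so is not one-ended. Hence neither is a factor of the other. ∎
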